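\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proofof}[1]{\noindent{\it Proof of
#1.}}{\hfill$\square$\\\mbox{}}

\def\source{\mathrm{s}}
\def\target{\mathrm{t}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\rep{\mathcal{R}}
\def\moduli{\mathcal{M}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\GL{\mathrm{GL}}
\def\gl{\mathfrak{gl}}
\def\Hom{\mathrm{Hom}}
\def\RHom{\mathrm{RHom}}
\def\Ext{\mathrm{Ext}}
\def\Pic{\mathrm{Pic}}
\def\Aut{\mathrm{Aut}}
\def\at{\mathrm{at}}
\def\sHom{\mathcal{H}om}
\def\sEnd{\mathcal{E}nd}

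\begin{document}

\title{Isomorphisms between quiver moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D20; Secondary 14C34, 14J50, 14L24, 16G20}
\keywords{quiver moduli, Torelli theorem, automorphism group, Atiyah class}

\begin{abstract}
A Torelli theorem is proved for moduli spaces of complex representations of acyclic
quivers. Suppose that for some weight the non-stable representations of a given dimension
vector have codimension at least four. Then every isomorphism from an amply stable moduli
space of this dimension vector to an amply stable moduli space of any acyclic quiver is
composed of a linear equivalence of representation spaces, reflections at sinks and
sources, and an isomorphism of path algebras. Within the fundamental set, away from its
boundary, it follows that the variety determines the quiver (up to reversing all arrows),
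the dimension vector and the semistable locus. The full automorphism group is obtained
as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

To an acyclic quiver $Q$, a dimension vector $\alpha$ and a weight $\theta$, King
\cite{king} attaches a projective variety $\moduli(Q,\alpha,\theta)$. Different triples
often lead to the same variety. Domokos \cite{domokos} studied two operations that leave
the moduli space unchanged, the removal $\tau_u$ of a large vertex and the reflection
$\sigma_u$ at a sink or a source. He used them to show that stable dimension vectors in
the fundamental set yield finitely many varieties in each dimension. His motivation was
to count the varieties of a given dimension and to find out how large the data realizing
them must be. Reductions give upper bounds for these problems. Exact answers require the
converse, namely a description of all isomorphisms between quiver moduli spaces.

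For vector bundles on curves such a description is classical. The moduli space determines
the curve (see \cite{mumford-newstead} for the first case), and its automorphisms were
found in \cite{kouvidakis-pantev} and, by another method, in \cite{hwang-ramanan}. Less is
known for quivers. Thin dimension vectors give toric varieties and can be treated
combinatorially \cite{domokos-joo}. The automorphisms of the space of point configurations
on a line were determined in \cite{bolognesi-massarenti}. The closest general result is
infinitesimal: the vector fields on an amply stable fine moduli space are given by the
first Hochschild cohomology of the path algebra (see \cite{bbfr} together with
\cite{belmans-petrella}). For affine quotients, the lifting of automorphisms is studied in
\cite{kuttler}, \cite{schwarz}. To our knowledge, neither the isomorphism classes nor the
full automorphism groups have been determined before, even for Kronecker quivers.

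We solve both problems under a codimension hypothesis, which plays the role of the lower
bound on the genus in the case of curves. Assume that for some weight the non-stable
representations of dimension vector $\alpha$ have codimension at least $4$. Our main result,
Theorem~\ref{thm:main}, says that every isomorphism from an amply stable
$\moduli(Q,\alpha,\theta)$ to an arbitrary amply stable $\moduli(Q',\alpha',\theta')$
is composed of a linear equivalence of representation spaces, reflections $\sigma_u$, and an
isomorphism of path algebras. No coprimality is assumed, so the varieties may be singular.
In the interior of the fundamental set the reflections disappear, and every isomorphism
lifts to the representation spaces (Corollary~\ref{cor:lifting}). The hypothesis holds on
the whole fundamental set outside a boundary layer of bounded width, and there the
classification is completely explicit (Corollary~\ref{cor:explicit}).

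The difficulty is that the tautological bundles are not intrinsic, since reflections
change them. We reconstruct instead the sheaf $\cE$ with fibres $\Ext^1(A_x,A_y)$ on the
square of the stable locus. Along the diagonal, the Yoneda product makes $\cO\oplus T[-1]$ an
associative algebra, where $T$ is the tangent bundle. Its commutator is the Atiyah class,
which depends only on the variety. We classify the associative products with this
commutator by invariant theory, and show that the product determines $\cE$ to all orders
along the diagonal, up to a line bundle. Rational curves then propagate this information
to the whole square. Finally, $\cE$ determines the derived category of the quiver.

Several ingredients have earlier sources. The complex resolving $\cE$ was used by King and
Walter \cite{king-walter} to compute Chow rings, and the functor defined by the universal
representation is studied in \cite{bbfr}. The interpretation of the Atiyah class as a Lie
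bracket is due to Kapranov \cite{kapranov:atiyah}, and our comparison order by order is
inspired by his noncommutative thickenings \cite{kapranov:nc}. Extending formal functions
by moving subvarieties is a classical technique; see \cite{hironaka-matsumura},
\cite{gieseker}.

Section~\ref{sec:prel} fixes the notation and contains the precise statements.
Section~\ref{sec:stable} collects properties of the stable locus. The invariant theoretic
computations are done in Section~\ref{sec:invariant theory}, and the extension theorem for
formal sections is proved in Section~\ref{sec:formal}. These are combined in
Section~\ref{sec:sheaf} to recover $\cE$. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:derivation}, and its corollaries in Section~\ref{sec:consequences}. In
Section~\ref{sec:examples} we treat Kronecker moduli and point configurations, and in
Section~\ref{sec:remarks} we discuss the hypotheses.


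\section{Preliminaries and main statements}\label{sec:prel}

\subsection{Quivers and their representation spaces}

The base field is $\C$. A quiver $Q$ has vertex set $Q_0$ and arrow set $Q_1$, and an arrow
$a$ runs from $\source a$ to $\target a$. By a \emph{pair} $(Q,\alpha)$ we always mean a
connected acyclic quiver with at least one arrow, together with a dimension vector that is
positive at every vertex. We use the forms
\[\langle\beta,\gamma\rangle=\sum_{v\in Q_0}\beta(v)\gamma(v)
-\sum_{a\in Q_1}\beta(\source a)\gamma(\target a),\qquad
(\beta,\gamma)=\langle\beta,\gamma\rangle+\langle\gamma,\beta\rangle,\]
and write $\varepsilon_v$ for the standard basis vectors of $\mathbb{Z}^{Q_0}$. For a pair,
$\alpha$ lies in the \emph{fundamental set} $F_Q$ if $(\alpha,\varepsilon_v)\le 0$ for all $v$.

The group $\GL(\alpha)=\prod_v\GL_{\alpha(v)}$, with Lie algebra $\gl(\alpha)$, acts by base
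change on
\[\rep=\rep(Q,\alpha)=\bigoplus_{a\in Q_1}\Hom(\C^{\alpha(\source a)},\C^{\alpha(\target a)}).\]
Its image in $\GL(\rep)$ is $G=\GL(\alpha)/\C^\times$. As $Q$ is acyclic, every orbit of the
centre of $G$ has $0$ in its closure. Representations of $Q$ are left modules over the path
algebra $\C Q$, and $D^b(Q)$ is the bounded derived category of the finite dimensional ones.
Objects attached to a second pair $(Q',\alpha')$ carry a prime.

\subsection{Moduli spaces and ample stability}

A \emph{weight} is a linear form $\theta:\mathbb{Z}^{Q_0}\to\mathbb{Z}$ with
$\theta(\alpha)=0$, or equivalently a character of $G$. A point of $\rep$ is
\emph{$\theta$-semistable} (\emph{$\theta$-stable}) if $\theta$ is non-negative (positive) on the
dimension vectors of its proper non-zero subrepresentations. By \cite{king}, the semistable
locus has a good quotient $\moduli(Q,\alpha,\theta)$. It is the projective spectrum of the
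algebra of relative invariants of weights $k\theta$, $k\ge 0$, and it is a normal projective
variety. The stable points form a principal $G$-bundle over a smooth open subset $U$ of it,
which has dimension $1-\langle\alpha,\alpha\rangle$ if it is not empty.

\begin{definition}
Let $c(Q,\alpha,\theta)$ be the codimension in $\rep$ of the set of points that are not
$\theta$-stable, and let $c(Q,\alpha)=\max_\theta c(Q,\alpha,\theta)$. Following
\cite{reineke-schroer}, we call $\alpha$ \emph{amply $\theta$-stable} if
$c(Q,\alpha,\theta)\ge 2$.
\end{definition}

The variety of points of $\rep$ with a marked subrepresentation of dimension vector
$\gamma$ has dimension $\dim\rep+\langle\gamma,\alpha-\gamma\rangle$. Therefore
\begin{equation}\label{eq:codim}
c(Q,\alpha,\theta)\ge\min\{-\langle\gamma,\alpha-\gamma\rangle\mid
0\le\gamma\le\alpha,\ \gamma\ne 0,\ \gamma\neq\alpha,\ \theta(\gamma)\le 0\}.
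\end{equation}

\subsection{Three kinds of transformations}\label{subsec:transformations}

Let $\alpha$ be amply $\theta$-stable. Each of the following steps from $(Q,\alpha)$ to a pair
$(Q',\alpha')$ carries $\theta$ to a weight for which $\alpha'$ is amply stable, and induces
an isomorphism of the moduli spaces.

\begin{itemize}
\item[(L)] A \emph{linear equivalence} is a linear isomorphism $\rep\to\rep'$ that conjugates
$G$ to $G'$. An example is the \emph{transposition} of all matrices, where $Q'$ is the
opposite quiver $Q^{\mathrm{op}}$.

\item[(R)] The \emph{reflection} $\sigma_u$ at a sink or source $u$ reverses the arrows at
$u$ and replaces $\alpha$ by $\alpha'=\alpha-(\alpha,\varepsilon_u)\varepsilon_u$. It acts on
representations by the reflection functor of \cite{bgp}.

\item[(P)] A \emph{substitution} is an isomorphism of the path algebras that permutes the
trivial paths and matches $\alpha$ with $\alpha'$. It replaces arrows by linear combinations
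of parallel paths, and thus gives a polynomial isomorphism $\rep\to\rep'$ conjugating $G$ to
$G'$.
\end{itemize}

The assertion is clear for (L) and (P). For (R) the isomorphism is given by
\cite[Lemma 3.3]{domokos}. The reflection functor identifies the open substacks of
representations having no simple summand at $u$. Their complements have codimension
$\max\{0,\alpha'(u)+1\}$ in $\rep$ and $\alpha(u)+1$ in $\rep'$. The first number is at least
$2$ by ample stability, so $\alpha'(u)>0$. The second is at least $2$ as well, so ample
stability is preserved.

\subsection{Statements of the main results}

\begin{theorem}\label{thm:main}
Let $(Q,\alpha)$ be a pair with $c(Q,\alpha)\ge 4$, and let $(Q',\alpha')$ be any pair.
Assume that $\alpha$ is amply $\theta$-stable and $\alpha'$ is amply $\theta'$-stable. Let
\[f:\moduli(Q,\alpha,\theta)\dashrightarrow\moduli(Q',\alpha',\theta')\]
be an isomorphism, or more generally an isomorphism in codimension one.
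\begin{itemize}
\item[(i)] There is a chain from $(Q,\alpha)$ to $(Q',\alpha')$, consisting of a linear
equivalence followed by finitely many reflections and a substitution, that induces $f$ on a
dense open subset.
\item[(ii)] The map $f$ is an isomorphism if and only if the weight obtained from $\theta$
along this chain has the same semistable locus as $\theta'$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:lifting}
In Theorem~\ref{thm:main} assume in addition that $(\alpha,\varepsilon_v)<0$ for all
$v\in Q_0$ and that $\alpha'\in F_{Q'}$. Then every isomorphism of the moduli spaces is
induced by a linear equivalence followed by a substitution. Moreover,
\[\Aut\,\moduli(Q,\alpha,\theta)\cong N/G,\]
where $N$ is the group of automorphisms of the variety $\rep$ that normalize $G$ and preserve
the $\theta$-semistable locus.
\end{corollary}

Let $\mathrm{Out}^{\pm}(\C Q)$ be the group of automorphisms and anti-automorphisms of $\C Q$
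modulo inner automorphisms. It acts on the isomorphism classes of representations, an
anti-automorphism acting through the dual space.

\begin{corollary}\label{cor:explicit}
Let $(Q,\alpha)$ be a pair with
\begin{equation}\label{eq:deep}
\alpha(v)\ge 3\quad\text{and}\quad(\alpha,\varepsilon_v)\le -10\qquad\text{for all }v\in Q_0.
\end{equation}
Then $c(Q,\alpha)\ge 4$, and the following hold whenever $\alpha$ is amply $\theta$-stable.
\begin{itemize}
\item[(i)] Let $(Q',\alpha')$ be a pair with $\alpha'\in F_{Q'}$ amply $\theta'$-stable. Then
$\moduli(Q,\alpha,\theta)\cong\moduli(Q',\alpha',\theta')$ if and only if $(Q',\alpha')$ can
be identified with $(Q,\alpha)$ or $(Q^{\mathrm{op}},\alpha)$ so that the semistable loci
correspond.
\item[(ii)] $\Aut\,\moduli(Q,\alpha,\theta)$ is the subgroup of $\mathrm{Out}^{\pm}(\C Q)$
preserving $\alpha$ and the $\theta$-semistable locus.
\end{itemize}
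\end{corollary}

For a connected wild quiver the cone spanned by $F_Q$ has non-empty interior \cite{kac}. So
\eqref{eq:deep} holds on a subset of $F_Q$ of density one.


\section{The stable locus}\label{sec:stable}

In this section $\alpha$ is amply $\theta$-stable. We put $X=\moduli(Q,\alpha,\theta)$ and
$c=c(Q,\alpha,\theta)$, and write $A_x$ for the representation corresponding to $x\in U$. The
diagonal of $U\times U$ is denoted by $\Delta$, and the projections by $p_1,p_2$. An open
subset is \emph{big} if its complement has codimension at least $2$.

The subgroup $\widetilde G$ of $\GL(\alpha)$ on which the determinant at one fixed vertex
equals $1$ is an extension of $G$ by a finite group of scalars. The stack quotient $\cU$ of
the stable locus by $\widetilde G$ is an \'etale gerbe over $U$, and it carries a universal
representation $\cA=\bigoplus_v\cA_v$. Concretely, $\cA$ exists \'etale locally on $U$, with
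transition maps satisfying the cocycle condition up to roots of unity. When several pairs
have the same stable locus $U$, we take for $\cU$ the fibre product of their gerbes. Sheaves
on which the stabilizers act trivially are regarded as sheaves on $U$; this does not affect
cohomology.

\begin{lemma}\label{lemma:basic}
\begin{itemize}
\item[(i)] For a big open subset $V\subseteq U$, the group $\Pic(V)$ is the group of weights,
which has rank $|Q_0|-1$. The sections of a line bundle are the relative invariants of its
weight. In particular $\cO(U)=\C$. Likewise $\Pic(U\times U)=\Pic(U)\times\Pic(U)$.
\item[(ii)] Every non-zero effective divisor on $U\times U$ meets $\Delta$.
\item[(iii)] $U$ is the smooth locus of $X$, and $\dim U\ge c-1$.
\item[(iv)] Let $\cC$ be a bounded complex of $G$-equivariant vector bundles on $\rep$ in
degrees $\ge k$. Then $H^i(\rep,\cC)^G\to H^i(U,\cC)$ is bijective for $i\le k+c-2$ and
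injective for $i=k+c-1$.
\item[(v)] The paths from $v$ to $w$ form a basis of $\Hom(\cA_v,\cA_w)$, and
$H^i(U,\sHom(\cA_v,\cA_w))=0$ for $0<i\le c-2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The preimage of $V$ is big in $\rep$. So it has trivial Picard group, constant units,
and the same regular functions as $\rep$. The statement follows by descent, and the same
argument applies to $U\times U$ (cf. \cite{franzen-reineke-sabatini}).

(ii) Let $D$ be an effective divisor disjoint from $\Delta$, with $\cO(D)=L_1\boxtimes L_2$.
Restriction to general fibres of the projections shows that $L_1$ and $L_2$ have non-zero
sections. Their product is a non-zero constant, since $L_1\otimes L_2$ is trivial. Hence
$L_1$ and $L_2$ are trivial, and $D=0$.

(iii) Let $x\in X\setminus U$ correspond to the polystable representation $A$. Put
$H=\Aut(A)/\C^\times$ and $W=\Ext^1(A,A)$. By Luna's slice theorem (see
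\cite{adriaenssens-lebruyn}), $(X,x)$ is \'etale locally $(W/\!\!/H,0)$, and the points of $W$
with closed orbit and trivial stabilizer form a big open subset. Its quotient is open in
$W/\!\!/H$, and has the character group of $H$ as its Picard group. If $x$ is a smooth point,
then the cone $W/\!\!/H$ is an affine space, so $H$ has no non-trivial characters. This means
that $A=S^m$ with $S$ stable and $m\ge 2$. Since $\langle\alpha,\alpha\rangle\le 1$, the
representation $S$ is not rigid. Thus $x$ is a limit of points $S'\oplus S^{m-1}$ with $S'$
stable and $S'\not\cong S$. We have just seen that these are singular points, which is a
contradiction.

For the inequality, choose $\dim X+1$ relative invariants of weight $k\theta$, $k>0$, with no
common semistable zero. Their zero set contains $0$, so $c\le\dim X+1$.

(iv) The local cohomology of a vector bundle along a closed subset of codimension $c$
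vanishes in degrees below $c$.

(v) By (iv) we may compute on $\rep$, where higher cohomology vanishes. The covariants in
question are spanned by paths: add an arrow from $w$ to $v$, and apply the description of
invariants as traces of oriented cycles \cite{lebruyn-procesi}. On matrices supported in the
upper left entry, distinct paths give distinct monomials, so the paths are independent.
\end{proof}

\begin{lemma}\label{lemma:weight}
Let $\eta$ be a second weight. Suppose that the preimage of a big open subset $V\subseteq U$
consists of $\eta$-semistable points, and that $V\to\moduli(Q,\alpha,\eta)$ is an open
embedding. Then $\alpha$ is amply $\eta$-stable. If the embedding extends to an isomorphism
$X\cong\moduli(Q,\alpha,\eta)$, then $\theta$ and $\eta$ have the same semistable locus.
\end{lemma}

\begin{proof}
The complement of a non-empty affine open subset of $\rep$ is a divisor. So two such subsets
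coincide if they agree on a big open subset. Apply this to the preimages of an affine open
subset of $V$ under the two quotient maps. We find that the quotient map for $\eta$ is a
principal bundle over $V$, whence the first claim. For the second, apply it to the two
preimages of an affine open subset of $X$.
\end{proof}


\section{Some invariant theory}\label{sec:invariant theory}

Let $\cB$ be the complex of $G$-equivariant trivial bundles on $\rep$ with fibres
$\gl(\alpha)$ in degree $0$ and $\rep$ in degree $1$, and with differential
\[(de)_a=x_ae_{\source a}-e_{\target a}x_a\qquad\text{at }x\in\rep.\]
Its fibre at $x$ computes $\RHom_Q(x,x)$. Matrix multiplication, with the product of two
elements of degree $1$ set equal to zero, gives a chain map $m:\cB\otimes\cB\to\cB$. It is
associative, with unit $1\in\gl(\alpha)$.

A \emph{cochain} of arity $j$ and degree $i$ is a $G$-invariant section of
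$\sHom^i(\cB^{\otimes j},\cB)$. We write $H^i_j$ for the cohomology of the complex of cochains
of arity $j$. Arguments taken from $\gl(\alpha)$ are called \emph{vertex arguments}, and those
taken from $\rep$ are called \emph{arrow arguments}.

Give a cochain a multidegree in $\mathbb{N}^{Q_1}$ by counting, for each arrow $b$, its total
degree in the $b$-components of $x$ and of all arrow arguments. Equivariance under the centre
of $\GL(\alpha)$ restricts the possible multidegrees. For values in $\gl(\alpha)$ the
multidegree is a circulation, hence zero, as $Q$ is acyclic. Thus
\begin{equation}\label{eq:constant}
\begin{gathered}
\text{a cochain with values in $\gl(\alpha)$ has no arrow arguments}\\
\text{and does not depend on $x$.}
\end{gathered}
\end{equation}
For values in the summand of $\rep$ belonging to an arrow $a$, the multidegree is a unit flow
from $\source a$ to $\target a$, that is, a path $p$ parallel to $a$. We then say that the
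cochain has \emph{type} $(a,p)$. The differential preserves the type.

Given a path $p$ with successive arrows $b_1,\dots,b_\ell$, let $z_i\in\gl(\alpha)$ be the
identity at $\source b_1,\dots,\source b_i$ and zero elsewhere. It is a central idempotent, and
\begin{equation}\label{eq:dz}
(dz_i)_{b_k}=\delta_{ik}\,x_{b_k}.
\end{equation}

\begin{lemma}\label{lemma:coboundary}
Let $\varphi$ be a cocycle of arity $j\ge 2$, degree $2-j$ and type $(a,p)$. If $j=2$, assume
that $\varphi(z_i,r)=0$ for every $i$ and every $r\in\rep$ supported on $b_i$. Then $\varphi$
is the coboundary of a cochain of type $(a,p)$.
\end{lemma}

\begin{proof}
The cocycle has exactly one vertex argument. Let $\varphi_s$ be $(-1)^{s-1}$ times the
component in which this argument occupies slot $s$. The cocycle condition reads
\begin{equation}\label{eq:cocycle}
\varphi_s(e,de')=\varphi_t(de,e')\qquad(s\ne t),
\end{equation}
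where on both sides we display the arguments in slots $s$ and $t$, in this order. We look
for $\psi$ with $j$ arrow arguments such that $\varphi_s(e)=\psi(de)$ for each $s$, the
displayed argument being in slot $s$.

Write $\varphi_s=\sum_\sigma\varphi_s^\sigma$, where $\sigma$ runs over the injections
$\{1,\dots,j\}\setminus\{s\}\to\{1,\dots,\ell\}$ and $\varphi^\sigma_s(e;y_1,\dots,y_\ell)$ is
multilinear. Here $y_i$ stands for the $b_i$-component of the argument in slot
$\sigma^{-1}(i)$, or for $x_{b_i}$ if $i$ is not a value of $\sigma$. For non-injective
$\sigma$ put $\varphi_s^\sigma=0$.

Fix a map $\sigma$ and a slot $t\ne s$. Let $\sigma[k]$ be the map on
$\{1,\dots,j\}\setminus\{t\}$ that sends $s$ to $k$ and agrees with $\sigma$ elsewhere.
Substituting $e'=z_{\sigma(t)}$ in \eqref{eq:cocycle} and using \eqref{eq:dz}, we get
\begin{equation}\label{eq:star}
\varphi_s^\sigma(e;y)=\sum_{k=1}^\ell
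\varphi_t^{\sigma[k]}(z_{\sigma(t)};y_1,\dots,y_ke-ey_k,\dots,y_\ell).
\end{equation}
For a map $\rho:\{1,\dots,j\}\to\{1,\dots,\ell\}$ let $\rho_s$ be its restriction to the
complement of $s$, and put
\[\psi^\rho(y)=\varphi_s^{\rho_s}(z_{\rho(s)};y).\]
By \eqref{eq:star} with $e=z_{\rho(s)}$, this does not depend on $s$. It vanishes when $\rho$
is not injective. Indeed, for $j\ge 3$ we can choose $s$ so that $\rho_s$ is not injective,
and for $j=2$ this is our assumption. Hence $\psi=\sum_\rho\psi^\rho$ is a cochain of type
$(a,p)$; it is invariant because the $z_i$ are central. Now \eqref{eq:star} says that
$\varphi_s(e)=\psi(de)$.
\end{proof}

Together with \eqref{eq:constant}, this gives the following.

\begin{corollary}\label{cor:vanishing}
We have $H_j^{2-j}=0$ for all $j\ge 3$.
\end{corollary}

\begin{proposition}\label{prop:products}
Let $\mu\in H^0_2$. Assume that, up to homotopy, $\mu$ is associative, has unit $1$, and has
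the same commutator as $m$. Then there is a linear equivalence from $(Q,\alpha)$ to a pair
$(Q'',\alpha'')$, and an extension of it to an isomorphism $\cB\cong\cB''$, that sends $1$ to
$1$ and $\mu$ to the class of $m''$.
\end{proposition}

\begin{proof}
\emph{Step 1: the fibre at the origin.} At $x=0$ the differential vanishes, so the three
identities hold strictly there. Thus $\mu$ makes $\gl(\alpha)$ an associative algebra $E$ with
unit $1$, and $\rep$ an $E$-bimodule. The commutators are the usual bracket of $\gl(\alpha)$
and its usual action on $\rep$.

The radical of $E$ is a nilpotent Lie ideal, so it lies in the centre of $\gl(\alpha)$. The
commutator action of a radical element on $\rep$ is therefore both nilpotent and
diagonalizable, hence zero. Only the multiples of $1$ act by zero, because $Q$ is connected.
So $E$ is semisimple. Decomposing $E$ into matrix algebras and $\rep$ into simple bimodules,
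we obtain a quiver $Q''$ and a positive dimension vector $\alpha''$ with $E=\gl(\alpha'')$ and
$\rep=\rep(Q'',\alpha'')$.

The idempotent of a connected component of $Q''$ commutes with $\rep$, so $Q''$ is connected.
The connected groups $G$ and $G''$ have the same Lie algebra in $\mathrm{End}(\rep)$, so they
coincide. As $G$ has no non-constant invariants, $Q''$ is acyclic. The differential of $\cB$
is a commutator, so $\cB=\cB''$. After replacing $(Q,\alpha)$ by $(Q'',\alpha'')$, we may assume
that $\mu$ agrees with $m$ at the origin.

\emph{Step 2: longer paths.} Represent $\mu$ by $m+\varphi$. By \eqref{eq:constant} and
Step 1, the cocycle $\varphi$ has values in $\rep$, and all paths occurring in it have length
at least $2$. Suppose that $\varphi\neq 0$. Let $\ell$ be the least of these lengths, and let
$\chi$ be a component of $\varphi$ of type $(a,p)$ with $p$ of length $\ell$. The terms of the
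associator of $m+\varphi$ that are quadratic in $\varphi$ involve paths of length at least
$2\ell-1>\ell$. So its component of type $(a,p)$ is
\begin{equation}\label{eq:associator}
\chi(u_1u_2,u_3)+\chi(u_1,u_2)u_3-\chi(u_1,u_2u_3)-u_1\chi(u_2,u_3).
\end{equation}
By assumption and \eqref{eq:constant}, this is the coboundary of a cochain $h$ of type $(a,p)$
with two arrow arguments.

Evaluate at $(z_i,z_i,r)$, where $r$ is supported on $b_i$. Since $h$ has degree one in
$b_i$, formula \eqref{eq:dz} gives $h(dz_i,z_i,r)=h(z_i,dz_i,r)=0$. So the value is zero. On
the other hand $z_i^2=z_i$ and $\chi(z_i,z_i)=0$, and $z_i$ vanishes at $\target b_i$ and at
$\target a$. So the value of \eqref{eq:associator} is $\chi(z_i,r)$. By
Lemma~\ref{lemma:coboundary}, $\chi$ is a coboundary. We can therefore remove all components
of length $\ell$ from $\varphi$. The lengths of paths in $Q$ are bounded, so after finitely
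many steps we reach $\varphi=0$.
\end{proof}


\section{Formal sections along the diagonal}\label{sec:formal}

Let $\Delta_k$ be the $k$th infinitesimal neighbourhood of $\Delta=\Delta_0$ in $U\times U$.

\begin{proposition}\label{prop:formal}
If $\alpha$ is amply $\theta$-stable, then for every reflexive coherent sheaf $W$ on
$U\times U$ the map
\[H^0(U\times U,W)\longrightarrow\varprojlim_k H^0(\Delta_k,W|_{\Delta_k})\]
is bijective.
\end{proposition}

\begin{proof}
A reflexive sheaf is the kernel of a map of vector bundles, and both sides are left exact in
$W$. So we may assume that $W$ is a vector bundle. Injectivity is clear. Let $s$ be a formal
section.

Choose $h:Q_0\to\mathbb{Z}$ with $h(\target a)>h(\source a)$ for all $a$. Let $P$ be the vector
space of representations of $Q$ in the bundles $\cO_{\PP^1}(h(v))^{\alpha(v)}$. Evaluation at
two distinct points of $\PP^1$ maps $P$ onto $\rep\times\rep$. Since the stable locus is big,
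the members of a dense open subset $P^\circ$ are stable at every point of $\PP^1$. We obtain a
dominant morphism
\[F:Y=P^\circ\times\PP^1\times\PP^1\longrightarrow U\times U.\]
The field $\C(Y)$ is purely transcendental over $\C(\rep\times\rep)$. The field
$\C(U\times U)$ is algebraically closed in $\C(\rep\times\rep)$, being the field of invariants
of a connected group. Hence it is algebraically closed in $\C(Y)$.

Consider the surface $S=\PP^1\times\PP^1$ over $\C(P)$. Its diagonal $D$ is ample and is mapped
into $\Delta$. By Serre duality and Serre vanishing, $H^0$ and $H^1$ of $F^*W(-nD)$ vanish for
large $n$. So $F^*s$ is the expansion along $D$ of a global section of $F^*W$ on $S$. After
shrinking $P^\circ$, this section is defined on $Y$, and it agrees with $F^*s$ along
$P^\circ\times D$.

Take a closed point $y\in P^\circ\times D$ and put $x=F(y)$. Trivialize $W$ near $x$, and let
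$\xi_1,\dots,\xi_n$ be local coordinates at $x$. The forms $F^*d\xi_i$ are generically
independent. This implies that $F^*:\widehat\cO_x\to\widehat\cO_y$ is injective, since its
kernel is a proper ideal closed under all $\partial/\partial\xi_i$. Let $g\in\widehat\cO_x$ be
a coordinate of $s$. Then $F^*g\in\cO_y$, and
\[d(F^*g)\wedge F^*d\xi_1\wedge\dots\wedge F^*d\xi_n=0.\]
Therefore $F^*g$ is algebraic over $\C(U\times U)$, and so belongs to this field. By
injectivity, $g$ is a rational function.

Thus $s$ is the expansion at $x$ of a rational section of $W$. As $\Delta$ is smooth and
connected, the same is true at every point of $\Delta$. A rational function that lies in a
completed local ring lies in the local ring itself. So the polar divisor of our section is
disjoint from $\Delta$, and it is zero by Lemma~\ref{lemma:basic}(ii).
\end{proof}


\section{The moduli space determines the sheaf of extensions}\label{sec:sheaf}

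Let $\alpha$ be amply $\theta$-stable. On $\cU\times\cU$ consider the standard complex
\[\cK=\Big[\bigoplus_{v}\sHom(p_1^*\cA_v,p_2^*\cA_v)\longrightarrow
\bigoplus_{a}\sHom(p_1^*\cA_{\source a},p_2^*\cA_{\target a})\Big]\]
in degrees $0$ and $1$, with fibres $\RHom_Q(A_x,A_y)$. Let $\cE$ be its cokernel. There are no
non-zero maps between distinct stable representations. Hence $\cK\cong\cE[-1]$, and $\cE$ is
locally free of rank $\dim U-1$ away from the diagonal. Since $\cE$ has projective dimension
at most $1$, it is reflexive when $\dim U\ge 3$.

The roots of unity in the gluing of $\cA$ cancel in $\sEnd(\cE)$, which is therefore a sheaf
on $U\times U$. They also cancel if we restrict $\cK$ to $\Delta_k$ using the same local
universal family on both factors. This gives compatible complexes $\cK_k$ on $\Delta_k$. The
complex $\cK_0$ on $U$ is the descent of $\cB$, and we denote it by $\cB$ too.

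Let $T$ and $\Omega$ be the tangent and cotangent bundles of $U$. For a bounded complex $\cC$
of vector bundles on $\Delta_1$, with restriction $\cC_0$ to $\Delta$, the sequence
$0\to\Omega\otimes\cC_0\to p_{1*}\cC\to\cC_0\to 0$ defines a morphism
\[\kappa(\cC):T[-1]\otimes\cC_0\to\cC_0\]
in the derived category $D(U)$. It obeys the Leibniz rule for $\otimes$ and $\sHom$. It
vanishes on pullbacks by $p_1$, and on pullbacks by $p_2$ it is the Atiyah class. The long
exact sequence for $\sHom(\cC,\cC')$ shows that
\begin{equation}\label{eq:lift}
u:\cC_0\to\cC_0'\text{ extends to }\Delta_1\quad\Longleftrightarrow\quad
u\circ\kappa(\cC)=\kappa(\cC')\circ(\mathrm{id}\otimes u).
\end{equation}

Choose local connections $\nabla^i$ on the bundles $\cA_v$, and let $x=(x_a)$ be the structure
maps of $\cA$. The differences $\nabla^j-\nabla^i$ and the derivatives $\nabla^i(x)$ form a
\v{C}ech $1$-cocycle of $\cB\otimes\Omega$. Its class is the Atiyah class of the family,
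\[\at:T[-1]\to\cB.\]
On first cohomology it induces the Kodaira--Spencer isomorphism, which is the tautological
identification of $T$ with the cokernel of $d$. Consequently
\begin{equation}\label{eq:splitting}
(1,\at):\cO\oplus T[-1]\longrightarrow\cB
\end{equation}
is an isomorphism in $D(U)$. The $\nabla^i$ induce connections on $\cB$, and connections on
$\cK$ in the direction of the second factor. Their differences, and the derivatives of the
differentials, are given by the above cocycle, acting by the commutator in the first case and
by left multiplication in the second. So, with a fixed choice of signs,
\begin{equation}\label{eq:atiyah}
\kappa(p_2^*\cB)=[\at,-],\qquad\kappa(\cK_1)=m\circ(\at\otimes\mathrm{id}).
\end{equation}

\begin{proposition}\label{prop:sheaf}
Suppose that $c(Q,\alpha,\theta)\ge 4$, that $\alpha'$ is amply $\theta'$-stable, and that the
stable loci are identified by an isomorphism $U\cong U'$. After replacing $(Q,\alpha,\theta)$
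by its image under a linear equivalence, we have
\[\cE'\cong\cE\otimes(L_1\boxtimes L_2)\]
for some line bundles $L_1,L_2$ on $\cU$.
\end{proposition}

\begin{proof}
The complex $\sHom(\cB^{\otimes j},\cB)$ lies in degrees $\ge -j$. By
Lemma~\ref{lemma:basic}(iv), the map
\begin{equation}\label{eq:compare}
H^i_j\longrightarrow\Hom_{D(U)}(\cB^{\otimes j},\cB[i])
\end{equation}
is bijective for $i\le 2-j$ and injective for $i=3-j$.

\emph{Step 1: the diagonal.} By \eqref{eq:splitting} there is an isomorphism $u:\cB\to\cB'$
with $u\circ 1=1$ and $u\circ\at=\at'$. Transport $m'$ along $u$ to a product $\mu$ on $\cB$ in
$D(U)$. It is associative with unit $1$. The Atiyah class is natural in the derived category,
so by the first formula in \eqref{eq:atiyah} the commutators of $\mu$ and $m$ agree on
$T[-1]\otimes\cB$. On $\cO\otimes\cB$ both vanish, so they are equal.

By \eqref{eq:compare} with $i=0$ and $j\le 3$, the product $\mu$ comes from an element of
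$H^0_2$ that satisfies the same three identities. We apply Proposition~\ref{prop:products} and
pass to the linearly equivalent pair. Now $u$ is unital and multiplicative. The class $\at$
may have changed, but the induced map on first cohomology has not. Hence
\[u\circ\at=\at'+1\circ\omega\qquad\text{for some }
\omega\in\Hom(T[-1],\cO)=H^1(U,\Omega).\]

\emph{Step 2: first order.} Let $\mathfrak g$ be the Lie algebra of $G$. The bundle $\Omega$
is represented by the complex $[\rep^*\to\mathfrak g^*]$ in degrees $0$ and $1$. By acyclicity
of $Q$, its only invariant sections on $\rep$ are the constants $(\mathfrak g^*)^G$. So by
Lemma~\ref{lemma:basic}(iv) the space $H^1(U,\Omega)=(\mathfrak g^*)^G$ is spanned by first
Chern classes of line bundles.

For $L\in\Pic(U)$, the restriction of $L^{-1}\boxtimes L$ to $\Delta_k$ has transition functions
equal to $1$ on $\Delta$. Using logarithms we can raise it to any complex power. In this way
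we obtain compatible line bundles $\cL_k$ on $\Delta_k$, trivial on $\Delta$, with
$\kappa(\cL_1)=\omega$. By \eqref{eq:atiyah}, $\kappa(\cK_1'\otimes\cL_1)$ is left
multiplication by $u\circ\at$. Since $u$ is multiplicative, \eqref{eq:lift} shows that it
extends to a morphism $u_1:\cK_1\to\cK_1'\otimes\cL_1$.

\emph{Step 3: higher orders.} For $k\ge 2$, the obstruction to extending $u_{k-1}$ to
$u_k:\cK_k\to\cK_k'\otimes\cL_k$ lies in $H^1(U,\sHom(\cB,\cB)\otimes S^k\Omega)$. By
\eqref{eq:splitting}, $\Omega$ is a direct summand of $\cB^\vee[-1]$. So this group is a direct
summand of
\[\Hom_{D(U)}(\cB^{\otimes(k+1)},\cB[1-k]),\]
which vanishes by \eqref{eq:compare} and Corollary~\ref{cor:vanishing}. We obtain compatible
morphisms $u_k$ for all $k$. They are isomorphisms because $u$ is one. Taking first
cohomology, we see that the completions of $\cE$ and $\cE'$ along the diagonal differ by a line
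bundle. Hence the completions of the sheaves of algebras $\sEnd(\cE)$ and $\sEnd(\cE')$ are
isomorphic.

\emph{Step 4: globalization.} We have $\dim U\ge 3$ by Lemma~\ref{lemma:basic}(iii), so all
these sheaves are reflexive. By Proposition~\ref{prop:formal}, the formal isomorphism and its
inverse extend to $U\times U$. The extensions are multiplicative and mutually inverse, since
this holds formally and the targets are torsion-free.

By the Skolem--Noether theorem, $\cE'\cong\cE\otimes L$ away from the diagonal for some line
bundle $L$. The bundle extends to the smooth stack $\cU\times\cU$, and the isomorphism extends
by reflexivity. Let $L_1$ and $L_2$ be the restrictions of $L$ to $\cU\times\{o\}$ and
$\{o\}\times\cU$ for a point $o$. Then $L\otimes(L_1\boxtimes L_2)^{-1}$ descends to
$U\times U$ and is trivial on both axes. It is trivial by Lemma~\ref{lemma:basic}(i).
\end{proof}


\section{The derivation of Theorem~\ref{thm:main}}\label{sec:derivation}

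We keep the situation reached in Proposition~\ref{prop:sheaf}. Put $\Lambda=\C Q$, with trivial
paths $e_v$. For a complex $M$ of right $\Lambda$-modules let
$\Phi(M)=M\otimes^{\mathbf L}_\Lambda\cA$, so that $\Phi(e_v\Lambda)=\cA_v$. The standard
resolution of $\cA$ and the projection formula give
\begin{equation}\label{eq:projector}
\mathbf{R}p_{1*}(\cK^\vee\otimes p_2^*W)\cong\Phi(\RHom_{\cU}(\cA,W))
\end{equation}
for every vector bundle $W$ on $\cU$. The complex $\RHom_{\cU}(\cA,W)$ is bounded, but its
cohomology may be infinite dimensional.

\begin{lemma}\label{lemma:faithful}
For finite dimensional modules $M_1,M_2$ and $i\le 1$, the map
\[\Hom(M_1,M_2[i])\to\Hom(\Phi M_1,\Phi M_2[i])\]
is bijective. Moreover, $\Phi$ annihilates no non-zero object of the bounded derived category
of finite dimensional modules.
\end{lemma}

\begin{proof}
Take projective resolutions of length one. The resulting $\sHom$ complex on $U$ lies in
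degrees $-1,0,1$, and its terms are sums of bundles $\sHom(\cA_v,\cA_w)$. By
Lemma~\ref{lemma:basic}(v), these have no first or second cohomology, and their global
sections form the complex $\RHom(M_1,M_2)$. The hypercohomology spectral sequence gives the
first claim. The second follows, because a bounded complex over a hereditary algebra is the
sum of its shifted cohomology modules.
\end{proof}

\begin{proposition}\label{prop:derived}
There is an equivalence $\Psi:D^b(Q)\to D^b(Q')$, given by a complex of bimodules, such that
$\Psi(A_x)\cong A'_x$ for all $x\in U$.
\end{proposition}

\begin{proof}
Replace $\cA'$ by $\cA'\otimes L_1$. Then $\cK'^\vee\cong\cK^\vee\otimes p_2^*L$ for a line
bundle $L$. Applying \eqref{eq:projector} to both quivers, we get for $w\in Q'_0$
\[\Phi'(\RHom_{\cU}(\cA',\cA'_w))\cong\Phi(\RHom_{\cU}(\cA,\cA'_w\otimes L)).\]
Both arguments split into their cohomology modules. By Lemma~\ref{lemma:basic}(v) we have
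$\Hom(\cA',\cA'_w)=e_w\Lambda'$, so $\cA'_w$ is a direct summand of the left hand side. Each
module on the right is the union of its finite dimensional submodules, and cohomology
commutes with filtered colimits. So the identity of $\cA'_w$ factors through a finite sum of
objects $\Phi(M)[-n]$, with $M$ finite dimensional and indecomposable.

Since $\mathrm{End}(\cA'_w)=\C$, the bundle $\cA'_w$ is a summand of one of these objects. That
object has a local endomorphism ring by Lemma~\ref{lemma:faithful}. Hence
\[\cA'_w\cong\Phi(N_w),\qquad N_w=M_w[-n_w],\]
for a module $M_w$. As $\Phi(M_w)$ lies in degrees $-1$ and $0$, we have $n_w\in\{0,1\}$. By
Lemma~\ref{lemma:faithful} again, each structure map of $\cA'$ comes from a morphism between
the $N_w$. Represent the $N_w$ by complexes of projectives, and choose a chain map for each
arrow of $Q'$. There are no relations to satisfy, so $N=\bigoplus_wN_w$ becomes a complex of
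$\Lambda'$-$\Lambda$-bimodules, with $N\otimes_\Lambda\cA\cong\cA'$. Put
$\Psi=N\otimes_\Lambda-$.

This functor induces a morphism $\cK\to\cK'$, that is, a map $\cE\to\cE'$. At $(x,x)$ it is
the map $\Ext^1(A_x,A_x)\to\Ext^1(A'_x,A'_x)$, which is bijective because it commutes with the
Kodaira--Spencer isomorphisms. The two sheaves are torsion-free of the same rank, so
$\cE\to\cE'$ is an isomorphism near the diagonal. Elsewhere it is a map of vector bundles,
whose degeneracy divisor is empty by Lemma~\ref{lemma:basic}(ii). Therefore $\Psi$ induces
isomorphisms
\[\RHom_Q(A_x,A_y)\cong\RHom_{Q'}(\Psi A_x,\Psi A_y)\qquad\text{for all }x,y\in U.\]

Let $\Gamma$ be the cone of the map of $\Lambda$-bimodule complexes
$\Lambda\to\RHom_{\Lambda'}(N,N)$. By adjunction, the last display says that
$\RHom_Q(A_x,\Gamma\otimes^{\mathbf L}_\Lambda A_y)=0$. The dual of this complex is the derived
fibre at $x$ of $\Phi((\Gamma\otimes^{\mathbf L}_\Lambda A_y)^*)$. So
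$\Gamma\otimes^{\mathbf L}_\Lambda A_y=0$ for all $y$ by Lemma~\ref{lemma:faithful}. This means
that $\Phi(\Gamma)=0$, and hence $\Gamma=0$. Thus $\Psi$ is fully faithful.

By Lemma~\ref{lemma:basic}(i) we have $|Q_0|=|Q_0'|$. The images of the indecomposable
projectives are thus, up to shifts, an exceptional sequence of $|Q'_0|$ representations of
$Q'$. Such a sequence generates $D^b(Q')$ by \cite{crawley-boevey}. So $\Psi$ is an
equivalence.
\end{proof}

We use the following known description of such equivalences (see \cite{happel},
\cite{miyachi-yekutieli}). For connected wild acyclic quivers, an equivalence
$D^b(Q)\to D^b(Q')$ given by a complex of bimodules is composed of derived reflection functors,
a shift, and an isomorphism of path algebras. Indeed, the preimages of the indecomposable
projectives form a section of a shift of the transjective component of the Auslander--Reiten
quiver, and any two sections of this component are related by reflections. Modulo an inner
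automorphism, an isomorphism of path algebras permutes the trivial paths.

\bigskip
\begin{proofof}{Theorem~\ref{thm:main}}
(i) Choose $\theta_0$ with $c(Q,\alpha,\theta_0)\ge 4$. The stable loci $U$ and $U'$ for
$\theta$ and $\theta'$ are big in the moduli spaces, by Lemma~\ref{lemma:basic}(iii) and
normality. So $f$ identifies a big open subset $V\subseteq U$ with a big open subset of $U'$.
We may assume that the points of $V$ are $\theta_0$-stable.

By Lemma~\ref{lemma:basic}(i), the line bundle on $V$ defined by $\theta_0$ corresponds to a
weight $\theta_0'$ for $(Q',\alpha')$, and the two algebras of relative invariants are both
equal to its section ring. So $f|_V$ extends to an isomorphism
\[\moduli(Q,\alpha,\theta_0)\cong\moduli(Q',\alpha',\theta'_0).\]
By Lemma~\ref{lemma:weight}, $\alpha'$ is amply $\theta_0'$-stable. By
Lemma~\ref{lemma:basic}(iii), the isomorphism identifies the stable loci.

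Propositions~\ref{prop:sheaf} and~\ref{prop:derived} now show that $f|_V$ is induced by a
linear equivalence followed by a derived equivalence $\Psi$. The quivers are wild, since
$1-\langle\alpha,\alpha\rangle=\dim U\ge 3$. We decompose $\Psi$ as above. The shift is zero,
because both $\Psi$ and the reflections send stable representations to representations.

(ii) The chain gives an isomorphism of $\moduli(Q,\alpha,\theta)$ with
$\moduli(Q',\alpha',\eta)$, where $\eta$ is the transported weight. So $f$ is an isomorphism if
and only if the natural birational map
$\moduli(Q',\alpha',\eta)\dashrightarrow\moduli(Q',\alpha',\theta')$ is one. By
Lemma~\ref{lemma:weight} this happens exactly when the semistable loci agree.
\end{proofof}


\section{Some consequences of Theorem~\ref{thm:main}}\label{sec:consequences}

\begin{proofof}{Corollary~\ref{cor:lifting}}
Let $(Q'',\alpha'')$ be the pair reached by the linear equivalence in Theorem~\ref{thm:main}.
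We claim that $(\alpha'',\varepsilon_v)<0$ for all $v$. If $\alpha''(v)\ge 2$, then the simple
factor $\mathfrak{sl}_{\alpha''(v)}$ of $\mathfrak g$ belongs to a vertex $w$ of $Q$ with the
same dimension. Its non-trivial summands in $\rep$ have total dimension
$\alpha(w)(2\alpha(w)-(\alpha,\varepsilon_w))$, and the same formula holds for $Q''$. So
$(\alpha'',\varepsilon_v)=(\alpha,\varepsilon_w)<0$. If $\alpha''(v)=1$, then the
representations vanishing on all arrows at $v$ are decomposable and have codimension
$2-(\alpha'',\varepsilon_v)$. This number is at least $c(Q'',\alpha'')=c(Q,\alpha)\ge 4$, and the
claim follows.

Identify the vertices of $Q''$ and $Q'$ along the chain. The reflections multiply to an element
$g$ of the Weyl group with $g\alpha''=\alpha'$. If $g\ne 1$, then $g^{-1}\varepsilon_v$ is a
negative root for some $v$. Then $(\alpha',\varepsilon_v)=(\alpha'',g^{-1}\varepsilon_v)>0$,
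contrary to $\alpha'\in F_{Q'}$. So $g=1$, and $\Psi$ sends each simple representation to an
indecomposable object of the same class, that is, to a shift of the corresponding simple
representation. Two simples joined by an arrow have a non-zero $\Ext^1$, so their shifts are
equal. All shifts are then equal, and they are zero since $\Psi(A_x)$ is a representation.
Hence $\Psi$ is a Morita equivalence of basic algebras, and it is induced by a substitution.

Together with Theorem~\ref{thm:main}(ii), this shows that
$N\to\Aut\,\moduli(Q,\alpha,\theta)$ is surjective. Let $n$ be in the kernel. On the stable
locus we have $n(x)=g(x)x$ for a morphism $g$ to $G$. It extends to $\rep$, because $G$ is
affine and the stable locus is big. It satisfies $g(hx)=(nhn^{-1})g(x)h^{-1}$ for $h\in G$.
After multiplying $n$ by $g(0)^{-1}$ we have $g(0)=1$, so $n$ commutes with $G$. Then $g$ is
constant on the orbits of the centre of $G$. These have $0$ in their closure, so $g=1$. The
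kernel is therefore $G$.
\end{proofof}

\begin{lemma}\label{lemma:linear}
If $\alpha(v)\ge 3$ for all $v$, then a linear equivalence from $(Q,\alpha)$ to
$(Q'',\alpha'')$ is a substitution, possibly composed with the transposition, up to the action
of $G$.
\end{lemma}

\begin{proof}
The simple factors of $\mathfrak g$ match the vertices of $Q$ with the vertices of $Q''$ of
dimension at least $2$. Every irreducible summand of $\rep$ is non-trivial for exactly two
simple factors, so $Q''$ has no vertex of dimension $1$. At each vertex the standard module
$V''_v$ is isomorphic to exactly one of $V_v$ and $V_v^*$. A summand $V_v^*\otimes V_w$ of
$\rep$ must be $(V_v'')^*\otimes V_w''$ or $(V_w'')^*\otimes V_v''$. So the same alternative
holds at the two ends of an arrow, and hence at all vertices. After transposing if necessary
and acting by $G$, our map is equivariant for $\bigoplus_v\mathfrak{sl}_{\alpha(v)}$. By Schur's
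lemma it is a linear substitution among parallel arrows.
\end{proof}

\begin{proofof}{Corollary~\ref{cor:explicit}}
Let $0\le\gamma\le\alpha$ with $\gamma\neq 0,\alpha$, and put $t_v=\gamma(v)/\alpha(v)$. A direct
expansion gives the identity (cf. \cite{kac})
\[-(\gamma,\alpha-\gamma)=-\sum_v(\alpha,\varepsilon_v)\,\alpha(v)\,t_v(1-t_v)
+\sum_a\alpha(\source a)\alpha(\target a)(t_{\source a}-t_{\target a})^2.\]
All terms on the right are non-negative. If $0<t_v<1$ for some $v$, the first sum contributes
at least $20/3$ by \eqref{eq:deep}. Otherwise the second contributes at least $9$, as $Q$ is
connected. Hence $(\gamma,\alpha-\gamma)\le -7$. Take the weight
$\theta_0(\gamma)=\langle\gamma,\alpha\rangle-\langle\alpha,\gamma\rangle$. If
$\theta_0(\gamma)\le 0$, then $2\langle\gamma,\alpha-\gamma\rangle\le(\gamma,\alpha-\gamma)$. So
$c(Q,\alpha,\theta_0)\ge 4$ by \eqref{eq:codim}.

By Corollary~\ref{cor:lifting} and Lemma~\ref{lemma:linear}, every isomorphism in (i) comes
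from a substitution, possibly composed with the transposition, that matches the semistable
loci. A substitution gives an isomorphism of quivers with the same effect on vertices, and
hence on weights. This proves (i), the converse being clear.

For (ii) it remains to see which of these maps act on $\rep$ as elements of $G$. Such a map
induces an inner automorphism of $G$. So it fixes all vertices and does not involve the
transposition. It then commutes with $G$, and lies in the centre of $G$. Since paths are
linearly independent on $\rep$, it is the conjugation by a linear combination of trivial paths,
an inner automorphism of $\C Q$.
\end{proofof}


\section{Two examples}\label{sec:examples}

Let $K_m(a,b)$ be the moduli space for the quiver with two vertices and $m$ parallel arrows,
the dimension vector $(a,b)$ and the weight $(-b,a)$. By transposition we may assume that
$a\le b$. The interior of the fundamental set is then given by $b<ma/2$.

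\begin{proposition}\label{prop:kronecker}
Consider the triples with $m\ge 3$ and $1\le a\le b<ma/2$, omitting $(m,a,b)=(4,2,2)$,
$(5,2,2)$ and $(3,n,n)$ with $n\le 4$. The varieties $K_m(a,b)$ are pairwise non-isomorphic,
and
\[\Aut\,K_m(a,b)\cong\begin{cases}\mathrm{PGL}_m\times\mathbb{Z}/2&\text{if }a=b\ge 2,\\
\mathrm{PGL}_m&\text{otherwise.}\end{cases}\]
\end{proposition}

\begin{proof}
Let $\gamma=(x,y)$ occur in \eqref{eq:codim}, and put $w=a-x$, $u=b-y$. Then $x,u\ge 1$,
$ay\le bx$ and $bw\le au$. We must show that $e=mxu-xw-yu$ is at least $4$.

For $a=b=1$ we have $e=m$. For $a=b\ge 2$ we have $e\ge(m-2)xu\ge(m-2)(a-1)$. These bounds
suffice outside the omitted cases. For $a<b$ we have $w\le u-1$ and $y\le(mx-1)/2$, so
\[e\ge(m/2-1)xu+x+u/2.\]
This exceeds $3$ unless $x=1$ and $(m,u)$ is $(3,1)$, $(3,2)$, $(4,1)$ or $(5,1)$. In these cases
$a\le u$, and $a<b<ma/2$ leaves only $(m,a,b)=(5,1,2)$, where $e=4$.

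So Corollary~\ref{cor:lifting} applies, and all substitutions are linear. A linear equivalence
preserves the simple factors of $G$ and the number $\dim\rep=mab$, and hence the triple. The
normalizer of $G$ in $\GL(\C^m\otimes\C^a\otimes\C^b)$ is generated by $G$, $\GL_m$ and, for
$a=b$, the transposition. For $a\ge 2$ the transposition interchanges two simple factors.
\end{proof}

\begin{proposition}
For $r\ge 4$ and $n>2r$, the quotient $(\PP^{r-1})^n/\!\!/\mathrm{SL}_r$ with the symmetric
linearization has automorphism group $S_n$.
\end{proposition}

\begin{proof}
This is the moduli space for the quiver with $n$ sources of dimension $1$, each joined to one
sink of dimension $r$. We have $(\alpha,\varepsilon_v)<0$ for all $v$. A vector $\gamma$ in
\eqref{eq:codim} consists of $k\ge 1$ sources and a dimension $s<r$ at the sink, with
$sn\le kr$. Then $k>2s$, so
\[-\langle\gamma,\alpha-\gamma\rangle=(k-s)(r-s)\ge(s+1)(r-s)\ge r\ge 4.\]
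Again Corollary~\ref{cor:lifting} applies, and all substitutions are linear. The normalizer of
$G$ in $\GL(\rep)$ is generated by $G$ and the permutations of the $n$ vectors.
\end{proof}


\section{Remarks on the hypotheses}\label{sec:remarks}

Ample stability of $\alpha'$ cannot be dropped from Theorem~\ref{thm:main}. It is classical
that $K_3(2,2)$ is the space $\PP^5$ of plane conics, through the determinant of a $2\times 2$
matrix of linear forms. We also have $\PP^5=K_6(1,1)$, a presentation with $c=6$. No chain of
our transformations leads from six arrows to three. In $K_3(2,2)$ the non-stable
representations form a divisor.

Ample stability also explains why the operation $\tau_u$ of \cite{domokos} does not occur in
the theorem. Let $u$ be a large vertex, so that $\alpha(u)$ is at least the total dimension
entering $u$ and at least the total dimension leaving it. The representations having the
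simple at $u$ as a subrepresentation then have codimension at most $1$, and so do those having
it as a quotient. Whatever the sign of $\theta(\varepsilon_u)$, one of these two sets consists
of non-stable points.

The bound $c(Q,\alpha)\ge 4$ enters through Lemma~\ref{lemma:basic}(iv), most importantly in
\eqref{eq:compare}. Our argument does not cover pairs with $c(Q,\alpha)\in\{2,3\}$, such as
those defining complete flag varieties. We do not know whether the three kinds of
transformations generate all isomorphisms in those cases too.


\end{document}
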